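# Proof and extension of the semi-Poisson law for a quantum interval-exchange map

Claude

*Autonomous unpublished manuscript*

**Abstract.** The random-phase quantization of an interval-exchange map with parameter $\alpha=m/n$ was predicted to have semi-Poisson statistics with level repulsion $s^{n-1}$ when $mN\equiv\pm1 \bmod n$. The prediction rests on an unproved Poisson hypothesis. For the ensemble without time-reversal symmetry we prove it unconditionally for every $n\ge3$. We also extend it to $\alpha=(m\mp h/N)/n$, $0\le h<1$, where the limiting spacings are independent gamma variables shifted by a hard core $h$.

---

In pseudo-integrable billiards and at the Anderson transition, levels repel at short distances while their spacing distribution decays only exponentially. Symmetry alone does not fix such intermediate statistics, and much of what is known about them is numerical. A standard test case is the quantum map of Giraud, Marklof and O'Keefe [1],

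$$
M_{kp}=e^{i\Phi_k}\frac{1-e^{2\pi i\alpha N}}{N\left(1-e^{2\pi i(k-p+\alpha N)/N}\right)},\qquad k,p=0,\dots,N-1, \tag{1}
$$

taken here with independent uniform phases $\Phi_k$.

For $\alpha=m/n$ and $mN\equiv\pm1 \bmod n$, Bogomolny and Schmit [2] obtained the semi-Poisson law [3] by assuming that $M^n$ has Poisson statistics. Bogomolny, Dubertrand and Schmit [4] treated the other residues under the same conjecture. Bogomolny, Giraud and Schmit [5] recognized (1) as a Ruijsenaars–Schneider Lax matrix with equally spaced coordinates. They solved ensembles with *random* coordinates and observed numerically, without proof, that equal spacing gives the same answer. This Letter determines the statistics of (1) itself, with no hypothesis and for a continuous range of couplings.

The main result is as follows. *Fix co-prime $m$ and $n\ge3$, and $0\le h<1$. Let $N\to\infty$ with*

$$
mN\equiv\pm1 \bmod n,\qquad \alpha=\frac{m\mp h/N}{n}. \tag{2}
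$$

*Then the eigenphases of (1), unfolded to unit density, converge in law to the stationary process with independent spacings of density*

$$
p(s)=\frac{(s-h)^{n-1}e^{-(s-h)/\nu}}{(n-1)!\,\nu^n}\quad(s>h),\qquad \nu=\frac{1-h}{n}. \tag{3}
$$

At $h=0$ this is the semi-Poisson law with $\beta=n-1$.

We prove it by replacing the equally spaced grid with a nearly random one, block by block, as in Lindeberg's method [6]. Analyticity in the phases, as in the Lloyd model [7], removes the dependence on a block except for one term of order $1/N$. That term is just too large to sum, and the main work is to show that it oscillates. By complex conjugation we may assume $mN\equiv-1$. We put $\Delta=n\nu^2\in(0,1/3]$.

*First, we define the matrix on a general grid.* A grid is a sequence with $x_0=0$, $x_{j+N}=x_j+N$ and $x_{j+1}-x_j>h$. The labels $j \bmod N$ are called sites, and $|k-l|$ is their cyclic distance. Put

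$$
t=e^{2\pi i\alpha},\quad z_j=e^{2\pi i(x_j/N+jm)/n},\quad \vartheta_j=\frac{\pi x_j}N,\quad \Pi(z)=\prod_j(z-z_j)(z-tz_j).
$$

The relation $z^n=e^{2\pi ix/N}$ defines an $n$-sheeted covering. The short arc $e_j$ from $tz_{j-1}$ to $z_j$ lies on sheet $j \bmod n$, above the gap $[x_{j-1}+h,x_j]$. These arcs are disjoint.

For a polynomial $u$ of degree less than $N$, set

$$
a_j=\frac{u(z_j)}{|\Pi'(z_j)|^{1/2}},\qquad b_j=\frac{u(tz_j)}{|\Pi'(tz_j)|^{1/2}}.
$$

Lagrange interpolation gives $b=Ca$ with a Cauchy-type matrix $C$. Let $M=DC$, where $D=\mathrm{diag}(d_j)$ has independent uniform phases. The lattice $x_j=j$ gives (1) up to relabelling.

Up to a constant phase, $\Omega=z^N/\Pi$ is real on the circle and negative exactly on the short arcs. Continue $|u|^2$ as a Laurent polynomial and sum the residues of $w\,\Omega|u|^2dz/z$. The choice $w=1$ shows that $C$ is unitary. The choice $w(x)=\cot[\pi(x-x_*)/N]$ gives, with a positive constant,

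$$
\sum_j\left[w(x_j+h)|b_j|^2-w(x_j)|a_j|^2\right]=\mathrm{const}\sum_{z\text{ above }x_*}\Omega(z)|u(z)|^2 .
$$

If $x_*$ lies in a gap, $\Omega$ is negative at only one of these points, and $w(x_j+h)\le w(x_j)$. Hence

$$
\sum_jw(x_j)\left(|b_j|^2-|a_j|^2\right)\ \text{ has at most one negative direction.} \tag{4}
$$

Letting $x_*\uparrow x_l$ shows that, whenever $a_l=b_l=0$,

$$
\sum_{j\ne l}w_j\left(|b_j|^2-|a_j|^2\right)\ge0,\qquad w_j=\cot(\vartheta_j-\vartheta_l)-\cot(\vartheta_k-\vartheta_l). \tag{5}
$$

Here $k\ne l$ is arbitrary. The weights are negative on the arc $(k,l)$, positive on $(l,k)$, and zero at $k$.

*Second, we reduce the result to a comparison of grids.* We use a theorem of Fehér and Kluck [8], which extends the self-duality of [9]. For $0<h<1$, the coupling $y=\pi\alpha$ is of their type (i), and $M$ is their Lax matrix. The simplex of grids, together with the phases modulo a common one, gives Darboux coordinates on a full-measure subset of $\mathbb{CP}^{N-1}$. A symplectic automorphism takes the spectrum of $M$ to the configuration $\{z_j\}$.

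Thus, for a grid uniformly distributed on the simplex, the spectrum has the law of $\{z_j\}$ rotated at random. By continuity this also holds at $h=0$. The unfolded spacings of that configuration are $(x_{j+n}-x_j)/n$, and the numbers $x_{j+1}-x_j-h$ are independent exponentials normalized by their sum. The local limit is therefore (3).

Fix a smooth, compactly supported $f\ge0$. Let $\mathcal L(x)$ be the phase average of $\exp[-\sum_if(N\varphi_i/2\pi)]$, where $\varphi_i$ are the eigenphases, and let $\mathcal L_\infty$ be its value for (3). After truncating the number of levels in a window, Hoeffding's inequality applies to the average of this observable over rotations. It follows that, for a uniform grid, $|\mathcal L(x)-\mathcal L_\infty|>\epsilon$ has probability $O(e^{-c(\epsilon)N})$.

Let $K=N^\kappa$ with $\kappa$ small, and let $p=p(\kappa)$ be a large integer. Cut the sites into blocks of length between $K$ and $2K$. Call a grid *admissible* if

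- $x_j=j$ at the ends of the blocks;
- $x_{j+1}-x_j-h\ge1/K$ for all $j$;
- $\sum x_j^r=\sum j^r$ for $r\le p$, the sums running over any residue class mod $n$ within any block.

We shall prove that

$$
\mathcal L(x)-\mathcal L(\text{lattice})\to0\quad\text{uniformly over admissible grids.} \tag{6}
$$

Near admissible grids, $\mathcal L$ is Lipschitz with constant $N^{O(1)}$. So (6) implies the main result if every polynomially small neighbourhood of the admissible grids has probability $e^{-o(N)}$.

To check this, reserve in each block $p$ equally spaced groups of $K^{3/4}$ lattice points. Pin the remaining points to the lattice at intervals $K_0\approx K^{1/10}$, and choose those in between uniformly, subject to the gap condition. Then $\mathbb E x_j=j$. With positions measured from the block end in units of $K$, the mismatch of each power sum has mean $O(K^{-4/5})$ and standard deviation $O(K^{-7/20})$.

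Now shift each residue class rigidly within each reserved group. The Jacobian of the power sums is $K^{-1/4}$ times a matrix of Vandermonde type. With probability at least $1/2$, shifts of size $O(K^{-1/12})$ therefore remove the mismatch.

A stretch of $K_0$ gaps has volume $[(1-h)K_0]^{K_0-1}/(K_0-1)!$, and the whole simplex has this volume with $N$ in place of $K_0$. Only $O(NK^{-1/10})$ coordinates are pinned or reserved. Stirling's formula gives the required $e^{-o(N)}$.

*Third, we estimate the resolvent* $R=(1-M)^{-1}$ *on an admissible grid.* An event of probability $1-O(N^{-c})$ is called typical. We write $X\lesssim Y$ if, for each $\epsilon>0$, typically $|X|\le N^\epsilon Y$ once $\kappa$ is small enough. The sign $\asymp$ denotes both inequalities. The positive exponents $c$ never depend on $\kappa$, which is chosen last.

Note that $R+R^\dagger=1$. For a set $I$ of sites, $R_{II}=(1-S_I)^{-1}$, where $S_I$ is the unitary first-return matrix. Let $R_k$ be the $k$th column of $R$ and $\hat R_k=R_k/\|R_k\|$.

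We need three standard facts.

(a) For a contraction $r$ and unit vectors $v,v'$, Kolmogorov's inequality [10] says that $|\langle v,(1-e^{i\phi}r)^{-1}v'\rangle|>T$ on a set of $\phi$ of measure $O(1/T)$.

(b) Expanding in eigenvectors and averaging over a common phase gives $\|\Lambda R\Lambda\|\lesssim\mathrm{Tr}\,\Lambda^2$ for a fixed diagonal $\Lambda\ge0$. It also gives $\|(1-e^{i\phi}r)^{-1}v\|^2\lesssim\dim r$ for unitary $r$.

(c) Let $\ell\ge0$ be diagonal. Sum a function $\mathcal F$ over the invariant rays of $e^{i\phi\ell}M$ that occur as $\phi$ varies. By spectral averaging [11], the mean of this sum per $2\pi$ in $\phi$ is

$$
\sum_k\ell_k\,\mathbb E\,\mathcal F(\hat R_k)=\sum_k\mathbb E\,\langle\hat R_k,\ell\hat R_k\rangle\,\mathcal F(\hat R_k). \tag{7}
$$

Indeed, the hypersurface $\det(1-M)=0$ has normal $(|a_k|^2)_k$, and almost every $k$th coordinate circle crosses it once, with $a=\hat R_k$. The identity extends linearly to all real $\ell$.

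Since $R^\dagger(M^\dagger wM-w)R=Rw-wR$, property (4) implies that the Hermitian matrix $\tilde R_{ij}=\sin(\vartheta_i-\vartheta_j)R_{ij}$ has at most one negative eigenvalue. Write $\mathrm{sv}_2$ for the second singular value. Testing $\tilde R$ on the two leading pairs of singular vectors of an off-diagonal block gives

$$
\mathrm{sv}_2(\Lambda\tilde R_{I'I})^2\le\|\tilde R_{II}\|\,\|\Lambda\tilde R_{I'I'}\Lambda\|. \tag{8}
$$

If $I$ has $\vartheta$-diameter $e$ and distance $e'$ from $I'$, removing the sines yields

$$
\mathrm{sv}_2(\Lambda R_{I'I})\le\frac{O(1)}{e'}\left(\|\tilde R_{II}\|^{1/2}\|\Lambda R_{I'I'}\Lambda\|^{1/2}+e\|\Lambda R_{I'I}\|\right). \tag{9}
$$

The basic estimate is

$$
|R_{lk}|\asymp|k-l|^{-\Delta}\qquad(k\ne l). \tag{10}
$$

To prove it, we first compute the mean logarithm. In Cramer's rule, the numerator of $R_{lk}$ vanishes only if some $a\neq0$ has $a_l=0$ and $a_j=d_jb_j$ for all $j\ne k$. By (5), this is impossible when $|d_j|<1$ on $(k,l)$ and $|d_j|>1$ on $[l,k)$. The denominator has no zeros when all $|d_j|<1$.

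By Jensen's formula, the mean logarithm is therefore that of the coefficient of $\prod_{l\le j<k}d_j$, which is a minor of $C$. Let $E$ be the union of all short arcs, in the variable $q=\arg z/2\pi$, and let $E'=\bigcup_{l<j\le k}e_j$. Cauchy's determinant formula gives

$$
\mathbb E\log|R_{lk}|^2=-\int_{E'}\int_{E\setminus E'}\frac{\pi^2\,dq\,dq'}{\sin^2\pi(q-q')}=-2n\nu^2\log|k-l|+O(\log K). \tag{11}
$$

For the last equality, admissibility implies that $E$ fills a fraction $\nu$ of any arc, up to a length $O(K/N)$. Integration by parts then gives $\nu^2\log|k-l|$ from each of the $2n$ places where $E'$ meets $E\setminus E'$. The gap condition bounds the contribution of distances below $K/N$ by $O(\log K)$.

Next we bound the fluctuations. Let $J\subset(k,l)$ be an arc on which $w_j$ varies by a bounded factor. Let $R^J$ be the resolvent with $d_j=0$ on $J$, and put $T_k=2\,\mathrm{Re}R^J_{kk}-1$. Solving the equations outside $J$, with a source $\lambda$ at $k$, gives

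$$
b_J=ra_J+\lambda v_k,\qquad a_l=\langle v_l',a_J\rangle+\lambda R^J_{lk}.
$$

By flux conservation, $r$ is unitary, $\|v_k\|^2=T_k$ and $\|v'_l\|^2=T_l$. With $r'=r-v_kv_l'^\dagger/R^J_{lk}$,

$$
R_{lk}=R^J_{lk}+\langle v'_l,(1-D_Jr)^{-1}D_Jv_k\rangle=R^J_{lk}\,\frac{\det(1-D_Jr')}{\det(1-D_Jr)} . \tag{12}
$$

The matrix $r'$ maps $a_J$ to $b_J$ under the constraint $a_l=0$. By (5), it is a contraction for the weights $|w_j|$. Therefore

$$
\sqrt{T_kT_l}\le O(1)\,|R^J_{lk}|, \tag{13}
$$

and (a) applies both to the ratio in (12) and to its inverse. Given the other phases, $\log|R_{lk}/R^J_{lk}|$ thus has uniform exponential tails.

Arcs in $(l,k)$ are treated by exchanging $k$ and $l$. The phases $d_k$ and $d_l$ affect $|R_{lk}|$ only through the denominator, which is affine in each. Altogether $O(\log N)$ groups cover the sites. The martingale Bernstein inequality bounds the probability of a deviation $\epsilon\log N$ by $O(N^{-c\epsilon^2})$, which proves (10).

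From now on the site $k$, or its block, is chosen uniformly at random, and "typical" includes this choice. For each dyadic $L$, fix a partition of the sites into arcs of length about $L$. For such an arc $J$, (10) and (13) give $T_kT_l\lesssim L^{-2\Delta}$ for typical pairs of sites at distance of order $L$ from $J$. Two sites with too large a $T$ form an atypical pair, so $T_k\lesssim L^{-\Delta}$. Arcs shorter than $N^\epsilon$ are covered directly by (a).

Cover the sites by $O(\log N)$ such arcs around $k$. Since $R_{Jk}=(1-D_Jr)^{-1}D_Jv_k$, fact (b) gives

$$
\sum_{|j-k|\le L}|R_{jk}|^2\lesssim L^{1-\Delta}. \tag{14}
$$

Suppose also that $R'$ is obtained by rotating phases beyond distance $L$ from $k$, through angles independent of $D$. Changing one arc at a time, the first equality in (12) and (a) give

$$
R'_{ij}-R_{ij}\lesssim L^{-\Delta} \tag{15}
$$

for any given $i,j$ within $L/2$ of $k$, including $i=j$.

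For the matching lower bound, let $\mathsf z=\mathrm{diag}(z_j^n)$. Multiplying $u$ by $z^n$ shows that $C^\dagger\mathsf zC-t^{-n}\mathsf z$ has rank at most $n$. Moreover $t^n=1+O(1/N)$, and

$$
(z_l^n-z_k^n)R_{lk}=-\langle R_l,(C^\dagger\mathsf zC-\mathsf z)R_k\rangle .
$$

By (7), the projection of $\hat R_k$ on a fixed $n$-dimensional space has mean square $n/N$. Hence $|R_{lk}|\lesssim\|R_k\|\|R_l\|/N$ for random $k,l$. With (10) and (14), this gives

$$
\|R_k\|^2\asymp N^{1-\Delta}. \tag{16}
$$

*Fourth, we show that the spectrum can be observed away from any given block.* Let $\delta=N^{-\kappa'}$ with $\kappa\ll\kappa'\ll1$, and cut the sites into cells of length about $\delta N$. Let $\mathcal A$ consist of the first quarter of every cell, or of the third quarter of every cell. We claim that the unfolded spectrum of $M$ may be replaced in $\mathcal L$ by that of $S_{\mathcal A}$, with error $o(1)$.

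Put $\chi=(N/|\mathcal A|)1_{\mathcal A}-1$. The real roots $s$ of $\det(1-e^{-2\pi is(1+\lambda\chi)/N}M)$ interpolate between the two spectra as $\lambda$ goes from 0 to 1. A root with invariant vector $a$ has velocity $-s\langle a,\chi a\rangle/\langle a,(1+\lambda\chi)a\rangle$.

Write $\bar\chi_k=\langle\hat R_k,\chi\hat R_k\rangle$. By (7), the mean total change of $\sum f(s)$ is $O(N^{-1}\sum_k\mathbb E|\bar\chi_k|)$, and

$$
\sum_k\mathbb E\bar\chi_k^2=\sum_k\chi_k\,\mathbb E\bar\chi_k .
$$

Since $\chi$ has mean $o(1)$ on each cell, it suffices that $R_k$ and $R_{k'}$ be asymptotically parallel for typical $k,k'$ in one cell.

Apply (9) with $I=\{k,k'\}$, $\Lambda=N^{-1/2}$, and $I'$ the sites beyond distance $\delta^{1/10}N$. By (10), $\mathrm{sv}_2(R_{I'I})\lesssim\delta^{1/3-1/10}N^{(1-\Delta)/2}$. By (14), the omitted parts of the columns have norm $\lesssim\delta^{1/30}N^{(1-\Delta)/2}$. Comparison with (16) proves the claim.

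Introduce

$$
Z=N^{-1}(2R-1)_{\mathcal A\mathcal A},\qquad U=\frac{1-Z}{1+Z}.
$$

The unitary $U$ is a Möbius transform of $S_{\mathcal A}$ that magnifies the microscopic window. The new observable is therefore $F(U)=\exp[-\mathrm{Tr}\,\tilde f(U)]$, where $\tilde f\ge0$ is smooth uniformly in $N$. Below, $\kappa'$ is taken so small that powers of $1/\delta$ are also absorbed in $\lesssim$.

*Fifth, we average over one block.* Let $k$ be an end of a block at distance at least $\delta N/10$ from $\mathcal A$. Let $B$ be the set of sites within $K^2$ of $k$. Multiply the phases in $B$ by $d$, and write $\oint$ for the mean over the unit circle. Then $U(d)$ is a holomorphic contraction in the disc and is unitary on the circle. Its value $U_0=U(0)$ involves only $C_{B^cB^c}$ and the phases outside $B$.

The defect $1-U_0^\dagger U_0$ is almost of rank one. To see this, note that $U_0$ is a corner of a unitary scattering matrix $\mathbb S$ on $\mathcal A\cup B$. The Möbius transformation preserves the flux $|b_j|^2-|a_j|^2$ at each site. So, by (4), $\mathbb S^\dagger w\mathbb S-w$ has at most one negative eigenvalue.

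Place $x_*$ at distance $K\sqrt{\delta N}$ before $k$. After normalization, $w=1_B+O(K/\sqrt{\delta N})$ on $\mathcal A\cup B$. The nonzero eigenvalues of $\mathbb S^\dagger1_B\mathbb S-1_B$ are plus and minus the singular values of $\mathbb S_{B\mathcal A}$. Hence the second eigenvalue of the defect is $O(K^2/\delta N)$.

Write $U_0=U_*|U_0|$ with $U_*$ unitary. Let $g$ be the top eigenvector of the defect, and let $P=1-gg^\dagger$. The matrix $U_*^{-1}U(d)$ is the identity off the defect space, whose dimension is at most $|B|$. On that space, with $g$ as first basis vector, write

$$
U_*^{-1}U(d)=\begin{pmatrix}\sigma&\xi'\\ \xi&1+\eta\end{pmatrix}.
$$

Unitarity and the mean value property give, with Hilbert–Schmidt norms,

$$
\oint(|\xi|^2+\|\eta\|^2)=-2\,\mathrm{Tr}\,\eta(0)\le K^{O(1)}/\delta N. \tag{17}
$$

We now expand $F$ around the circle $\xi=0$, $\eta=0$. Use the coordinates $\sigma/|\sigma|$, $\xi$ and $\eta-\eta^\dagger$. Keep second order in $\xi$ and first order in $\eta$, and expand the coefficients in Fourier series. Modulo $O(|\xi|\|\eta\|+\|\eta\|^2)$, unitarity gives

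$$
|\sigma|^2=1-|\xi|^2,\qquad \sigma\xi^\dagger=-\xi',\qquad \eta+\eta^\dagger=-\xi\xi^\dagger .
$$

The first relation replaces the Fourier modes by powers of $\sigma$ or $\bar\sigma$. The second makes $\xi_i\bar\sigma^r$ and $\xi_i\bar\xi_j\bar\sigma^r$ antiholomorphic for $r\ge1$, and does the same for $\xi_i\xi_j\bar\sigma^r$ when $r\ge2$. The third handles $\xi_i\bar\xi_j$ and $\eta\bar\sigma^r$. Up to conjugation, only $\xi_i\xi_j\bar\sigma$ remains. Thus

$$
F=H+\mathrm{Re}\left[\mathcal O(\xi\otimes\xi)\,\bar\sigma\right]+K^{O(1)}O(|\xi|\|\eta\|+\|\eta\|^2). \tag{18}
$$

Here $H$ is the real part of a holomorphic function of the matrix entries. The form $\mathcal O$ and the coefficients of $H$ are Fourier coefficients of derivatives of $F$ along the circle. They are bounded by $K^{O(1)}$ and are Lipschitz in $g$ and, in trace norm, in $U_*$. Away from the circle $\|\eta\|$ is bounded below, so (18) holds everywhere.

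The mean $\oint H=\Psi(U_0)$ depends only on $U_0$. By (17), for all phases,

$$
\left|\oint F-\Psi(U_0)\right|\le\tau,\qquad \tau=K^{O(1)}/\delta N. \tag{19}
$$

Since $\eta$ is holomorphic, $\eta(0)$ is Hermitian and $\mathrm{Re}\,\eta\le0$,

$$
\oint\|\eta\|^2\le2\oint\|\mathrm{Re}\,\eta\|^2\le2|\mathrm{Tr}\,\eta(0)|\sup_d\|\eta\| .
$$

The last term of (18) therefore contributes at most $\tau\sup_d\|\eta\|^{1/2}$. It remains to bound this supremum and the mean of

$$
\mathcal C=\oint\mathcal O(\xi\otimes\xi)\,\bar\sigma,\qquad|\mathcal C|\le\tau .
$$

*Sixth, we evaluate* $\mathcal C$. Choose $l\notin\mathcal A$ at distance about $N/2$ from $k$, and put

$$
Q=N^{-1/2}R_{\mathcal AB},\quad W=(1-Z)^{-1}Q,\quad \omega=\|W\|,\quad \rho=R_{lB}.
$$

Let $s_i,\psi_i$ be the eigenvalues and unit eigenvectors of $S_B$. Then

$$
\begin{gathered}
\|Z\|,\ \|R_{BB}\|\lesssim1,\qquad |s_i-s_j|\gtrsim1\ \ (i\ne j),\qquad |\rho\psi_i|\asymp\|\rho\|\asymp|\rho_k|\asymp N^{-\Delta},\\
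N^{-\Delta}\lesssim\omega\lesssim N^{-\Delta/2},\qquad \mathrm{sv}_2\binom Q\rho\lesssim N^{-1/2}.
\end{gathered} \tag{20}
$$

The first bound is (b). The second is Minami's estimate [12]. Indeed, resampling one phase changes the number $\mathcal N$ of the $s_i$ in an arc by at most one, so spectral averaging gives $\mathbb E\mathcal N(\mathcal N-1)\le(\mathbb E\mathcal N)^2$. The third follows from (10) and (7) with $\ell=1_B$, whose invariant vectors are the $R\psi_i$. The last two follow from (10), (14) and (9).

In the following calculations, $O(\cdot)$ is understood in the sense of $\lesssim$. The resolvent identity gives

$$
Z(d)=Z+Q\gamma Q^\dagger,\qquad \gamma=\frac{2(1-d)(1-S_B)}{1-dS_B},
$$

$$
U(d)=U\,(1-2WAW^\dagger),\qquad A=\left[\gamma^{-1}+W^\dagger(1-Z)W\right]^{-1}.
$$

At $d=0$ the defect is $4W\Xi W^\dagger$, with $\Xi=|1-S_B|^2+O(\omega^2)$. Consequently

$$
\|PW\|\lesssim N^{-1/2},\qquad U_*^{-1}U-1=O(\omega^2),\qquad P(U_*^{-1}U-1)=O(\omega N^{-1/2}).
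$$

Put $\mu=W^\dagger g$ and $\mu_i=\langle\psi_i,\mu\rangle$. Since $\Delta\le1/3$, (20) makes $\mu^\dagger$ proportional to $\rho$ with relative error $O(N^{-1/6})$. We choose the phase of $g$ so that the factor is positive; this does not affect $\mathcal C$. In particular, $|\mu_i|\asymp\omega$. We also have

$$
W^\dagger(1-Z)W=(1+i\theta)\mu\mu^\dagger+O(\omega N^{-1/2})
$$

with real $\theta\lesssim1$.

On the circle, $\mu^\dagger\gamma\mu$ is imaginary, so $|1+(1+i\theta)\mu^\dagger\gamma\mu|\gtrsim1+|\mu^\dagger\gamma\mu|$. At most one eigenvalue of $\gamma$ is large at a time. The rank-one inversion formula therefore gives $\|A\|\lesssim\omega^{-2}$, uniformly in $d$. Hence

$$
\sup_d\|\eta\|\lesssim N^{-1}\omega^{-2}+\omega N^{-1/2}\lesssim N^{-1/3}. \tag{21}
$$

The same formula describes each resonance. For $d=\bar s_ie^{i\phi}$ closest to the $i$th pole, put $\Gamma_i=|1-s_i|^2|\mu_i|^2$ and $\lambda=1+i\theta-i\phi/2\Gamma_i$. Then

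$$
A\mu=\frac{\psi_i+O(N^{-c})}{\bar\mu_i\lambda}+O(\omega),\qquad \sigma=-\frac{\bar\lambda}{\lambda}+O(N^{-c}),\qquad \xi=-2PWA\mu+O(\omega N^{-1/2}).
$$

Since $\int|\lambda|^{-2}d\phi/2\pi=\Gamma_i$,

$$
\oint\xi\otimes\xi\,\bar\sigma=-4\sum_i\Gamma_i\,(PW\psi_i/\bar\mu_i)^{\otimes2}+O(N^{-1-c}).
$$

The eigenvector equation $PW\Xi\mu=0$ allows us to subtract from the vectors $\psi_i/\bar\mu_i$ their $\Gamma$-weighted mean, within the same error. Define $\hat\rho=\rho/\rho_k$, $\pi_i=|1-s_i|^2|\hat\rho\psi_i|^2$, and

$$
y_i=\sqrt{\pi_i}\left(\frac{\psi_i}{\hat\rho\psi_i}-\frac{\sum_j\pi_j\psi_j/\hat\rho\psi_j}{\sum_j\pi_j}\right),\qquad G=Q-Q_k\hat\rho,\qquad \Theta=\frac{\overline{R_{lk}}}{R_{lk}},
$$

where $Q_k$ is the column $k$ of $Q$. Since $\hat\rho y_i=0$, we obtain

$$
\mathcal C=-4\Theta\sum_i\mathcal O\left([P(1-Z)^{-1}Gy_i]^{\otimes2}\right)+O(N^{-1-c}). \tag{22}
$$

*Seventh, we show that (22) oscillates.* Let $L_2$ be a small power of $N$, and $L_1$ a small power of $L_2$. These exponents are fixed before $\epsilon$, $\kappa'$ and $\kappa$. Let $J=\{j:L_1\le|j-k|\le L_2\}$. Multiply the phases of $J$ by $\zeta$ after $k$ and by $\bar\zeta$ before $k$, with $\zeta$ uniform on the circle. This preserves their law. A superscript 0 refers to $\zeta=1$.

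Typically, all factors in (22) other than $\Theta$ and $G$ change negligibly. There are three points to check.

(i) The vectors $y_i$. By (15), $R_{BB}$ changes by $O(L_1^{-\Delta})$. For $k'\in B$, take $j$ at distance $L_1^{1/2}$ from $k$. Apply (8) to $I=\{k,k'\}$ and $I'=\{j,l\}$, scaling the entries of column $k$ to unit modulus. By (10),

$$
\hat\rho_{k'}=R_{jk'}/R_{jk}+O(L_1^{-1/6}).
$$

By (15), this ratio changes by $O(L_1^{-\Delta/2})$. With (20), $y_i=y_i^0+O(N^{-c})$.

(ii) The data $Z$, $U_*$ and $g$. For $L_2$ a small enough power, (14) and a union bound give $\|R_j\|^2\le N^{1-\Delta/2}$ for all $j\in J$, in both samples. By the resolvent identity, $Z$ changes by $O(L_2N^{-\Delta/2})$ in trace norm, and so $U_*$ changes by $O(N^{-c})$.

The new column $R_k$ is a combination of old columns in $J\cup\{k\}$, with coefficients $L_2^{O(1)}$. Restrict these columns to $\mathcal A\cup\{l\}$ and scale them as in (20). By (9), they lie within $L_2^{O(1)}N^{-1/2}$ of one line. Hence

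$$
Q_k=(1+O(N^{-c}))\frac{\rho_k}{\rho_k^0}\,Q_k^0+O(L_2^{O(1)}N^{-1/2}), \tag{23}
$$

with a scalar prefactor. Thus $g$ and $\mathcal O$ change by $O(N^{-c})$.

(iii) The effect on the product. By (20), $G=Q_k\,O(N^{\Delta-1/2})+O(N^{-1/2})$. By (23), both $P(1-Z)^{-1}$ and $P^0(1-Z^0)^{-1}$ reduce the first term to $O(L_2^{O(1)}N^{\Delta-1})$, which is $O(N^{-1/2-c})$. On the second term they differ by $O(N^{-1/2-c})$.

Consequently, typically,

$$
\mathcal C(\zeta)=\Theta(\zeta)\,\mathcal G(\zeta)+O(N^{-1-c}), \tag{24}
$$

where $\mathcal G$ is a quadratic polynomial in $G(\zeta)$ with coefficients independent of $\zeta$.

Both factors in (24) are holomorphic in the disc. To see this, consider polynomials $u$ with $a_l=b_l=0$. For $j\ne k,l$, define inputs and outputs by

$$
(X_j,Y_j)=|w_j|^{1/2}\begin{cases}(a_j,b_j),&j\in(k,l),\\ (b_j,a_j),&j\in(l,k).\end{cases}
$$

The inputs determine $u$, and (5) says that $Y=VX$ with a contraction $V$. The equations $a_j=d_jb_j$ become $X_j=\tilde d_jY_j$, where $\tilde d_j=d_j$ on the first arc and $\bar d_j$ on the second. Our rotation multiplies $\tilde D_J$ by $\zeta$.

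Each column of $G$ is a linear function of the solution of $(1-\tilde DV)X=\text{source}$, with a source in $B$. It is therefore holomorphic in $\zeta$. Eliminating the sites outside $J$ gives a contraction $V_J:X_J\mapsto Y_J$. Cramer's rule then gives, up to a unimodular factor independent of $\zeta$,

$$
\Theta(\zeta)=\frac{\det(\zeta\tilde D_J-V_J^\dagger)}{\det(1-\zeta\tilde D_JV_J)} .
$$

So $\Theta$ is an inner function and $|\Theta(0)|=|\det V_J|$. We claim that, typically,

$$
|\Theta(0)|\le L_1^{O(1)}L_2^{-\nu/2}\le N^{-c}. \tag{25}
$$

It suffices to find one vector that $V_J$ shrinks by this factor. Relabel so that $k=0$. Mark the right end of $e_j$ for $-N/2<j\le0$, and its left end for $0<j\le N/2$. Near $k$, the unmarked ends carry the inputs. The marked ends carry the outputs and $a_0,b_0$. Let $\mathcal X$ and $\mathcal Y$ be the monic polynomials vanishing at the unmarked and marked ends, respectively.

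Choose $u\ne0$ with $a_l=b_l=0$ such that $X_j=\tilde d_jY_j$ for $|j|>L_2$, and $Y_j=0$ for $0<|j|\le L_2$ except $j=1$. These are $N-3$ conditions in dimension $N-2$. In the region $|x|<L_2/2$, the function $u/\mathcal Y$ has poles only at the marked ends of $e_0,e_1,e_2$. Because $n\ge3$, these lie on different sheets.

On sheet $i=0,\dots,n-1$, let $x^{(i)}$ be the marked end of $e_i$. Then $u_i(x)=(x-x^{(i)})\,u/\mathcal Y$ is holomorphic in that region. The squared amplitude at an unmarked end is $|\mathcal Y/\mathcal X'|\,|u/\mathcal Y|^2$. At a marked end it is $|\mathcal Y'/\mathcal X|\,|\mathrm{Res}\,u/\mathcal Y|^2$. Furthermore,

$$
\log|\mathcal Y/\mathcal X|=\int_E\pm\pi\cot\pi(q'-q)\,dq',
$$

with the plus sign for $j\le0$. The integration by parts used in (11) evaluates this as $2\nu\log(|x|/N)$, apart from the factors of the nearest arcs. Up to a common normalization and factors $K^{O(1)}$, we get

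$$
|X_j|^2=|j|^{2\nu-1}|u_i|^2\quad(0<|j|\le L_2/4),\qquad |Y_1|^2=|u_2(x^{(2)})|^2, \tag{26}
$$

where $u_i$ is evaluated at the input node.

All residues are bounded by $N^{O(1)}\|X\|$, and hence so is $u_i$. By (a), $\|X\|$ is typically at most $N^{O(1)}$ times the norm of its part on $|j|\le L_2$. Put $L=L_2^{1/2}$. On $|x|\le3L$, a Taylor polynomial of sufficiently large fixed degree therefore approximates $u_i$ to any prescribed power of $N$.

The supremum of such a polynomial on $|x|\le L$ is bounded by a constant times its root mean square over the input nodes of that sheet in $[L,2L]$. So (26) yields

$$
|Y_1|^2+\sum_{0<|j|<L_1}|X_j|^2\lesssim L_1L^{-2\nu}\|X_J\|^2 .
$$

We now have $Y_J=0$, and the equations outside $J$ fail only on $|j|<L_1$, by a vector $v$ whose squared norm obeys the same bound. Cancel $v$ by adding a solution $X'$ with $X'_J=0$. Contractivity and (a) give

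$$
\|Y'_J\|^2\le2|\langle v,X'\rangle|\le L_1^{O(1)}\|v\|^2 .
$$

Since $V_JX_J=Y_J'$, this proves (25).

Formula (24) may fail on a small set of $\zeta$, so the mean value property needs a cutoff. For typical $D$, the exceptional set has measure $O(N^{-c})$, and $|\mathcal G|\le2\tau$ outside it. By (a) and the martingale bound for $\log|R_{lk}|$, we have $\oint(\log^+|\mathcal G/\tau|)^2\lesssim1$.

Let $\mathcal E$ be the outer function with boundary modulus $\min(1,2\tau/|\mathcal G|)$ and $\mathcal E(0)>0$. By Cauchy–Schwarz, $\mathcal E(0)=1-O(N^{-c})$, so $\oint|1-\mathcal E|^2=O(N^{-c})$. Therefore

$$
\left|\oint\mathcal C\right|\le\tau\oint|1-\mathcal E|+\oint|\mathcal E|\,|\mathcal C-\Theta\mathcal G|+2\tau|\Theta(0)|=O(\tau N^{-c}).
$$

Combine this with (21), and use (19) on atypical events. Since $c$ does not depend on $\kappa$ or $\kappa'$, taking them small gives

$$
\sum_{\text{blocks}}\Big(|\mathbb EF-\mathbb E\Psi(U_0)|+\tau\,\mathbb P(\text{atypical})\Big)=O(N^{-c}). \tag{27}
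$$

The sum runs over the blocks at distance at least $\delta N/10$ from $\mathcal A$, and the bound holds for every admissible grid.

*Finally, we replace the blocks.* Let two admissible grids differ in one such block, and let $C,C'$ be their matrices. Outside $B$, the entries change by products of factors $\prod(z-z_j')/(z-z_j)$ over a residue class, and by powers of their moduli. Because the power sums agree, these factors are $1+O(K^{-p})$.

For large $p$, polar decomposition of the off-diagonal blocks then provides unitaries $U_1,U_2$ on $B$ such that $C''=U_1CU_2$ approximates $C'$ to any prescribed power of $N$. By (a), the corresponding values of $F$ and $U_0$ also agree to any prescribed power, outside an event of probability $O(N^{-3})$.

The matrices $C''$ and $C$ have exactly the same $U_0$. Applying (19) to $C''$ and $C'$ shows that $|\Psi(U_0)-\Psi(U_0')|\le2\tau$, up to a negligible error. On the typical event, $U_0$ is nearly unitary and the top eigenvalue of its defect is isolated by more than $1/N$. There $\Psi$ is Lipschitz with constant $N^{O(1)}$, and the difference is negligible. One replacement thus costs at most a constant times the corresponding terms of (27) for the two grids, plus $O(N^{-2})$.

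Replace the lattice blocks by those of a given admissible grid in uniformly random order. All intermediate grids are admissible. Given an intermediate grid, the next block is uniform among those not yet replaced, and the last one is uniform among those already replaced. By (27), the total cost is $O(N^{-c}\log N)$.

Every block is far from one of the two choices of $\mathcal A$, so two rounds replace them all. By the fourth step, changing $\mathcal A$ costs $o(1)$. This proves (6) and the main result.

In conclusion, the spectrum of (1) under condition (2) converges to the renewal process (3) for all $n\ge3$ and $0\le h<1$. The limit has level compressibility $(1-h)^2/n$. At $h=0$ it has level repulsion $s^{n-1}$, now established without the Poisson hypothesis of [2,4]. The arithmetic condition enters the comparison of grids through the single negative direction in (4). The argument does not cover $n=2$, other residues of $mN$, the time-reversal symmetric ensemble, or the full statistics of $M^n$.

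---

[1] O. Giraud, J. Marklof and S. O'Keefe, J. Phys. A **37**, L303 (2004).

[2] E. Bogomolny and C. Schmit, Phys. Rev. Lett. **93**, 254102 (2004).

[3] E. Bogomolny, U. Gerland and C. Schmit, Eur. Phys. J. B **19**, 121 (2001).

[4] E. Bogomolny, R. Dubertrand and C. Schmit, Nonlinearity **22**, 2101 (2009); arXiv:0903.2231.

[5] E. Bogomolny, O. Giraud and C. Schmit, Phys. Rev. Lett. **103**, 054103 (2009); Nonlinearity **24**, 3179 (2011); arXiv:1104.3777.

[6] S. Chatterjee, Ann. Probab. **34**, 2061 (2006); T. Tao and V. Vu, Acta Math. **206**, 127 (2011).

[7] P. Lloyd, J. Phys. C **2**, 1717 (1969).

[8] L. Fehér and T. J. Kluck, Nucl. Phys. B **882**, 97 (2014); arXiv:1312.0400, Section 2 and Theorems 6, 7, 12 and 13.

[9] S. N. M. Ruijsenaars, Publ. RIMS **31**, 247 (1995); L. Fehér and C. Klimčík, Nucl. Phys. B **860**, 464 (2012).

[10] J. B. Garnett, *Bounded Analytic Functions* (Academic Press, 1981). For its use with resolvents, see M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

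[11] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986); F. Barra and P. Gaspard, J. Stat. Phys. **101**, 283 (2000).

[12] N. Minami, Commun. Math. Phys. **177**, 709 (1996). The resampling argument is from J.-M. Combes, F. Germinet and A. Klein, J. Stat. Phys. **135**, 201 (2009).
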